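\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On spectral trees of higher Heun equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{higher Heun equation} of order $k$ is an equation
$$\left\{Q(z)\frac{d^k}{dz^k}+Q_{k-1}(z)\frac{d^{k-1}}{dz^{k-1}}+\dots+Q_1(z)\frac{d}{dz}+V(z)\right\}S(z)=0$$
with $\deg Q=k+1$, $\deg Q_j\le j+1$ and $\deg V\le 1$. Shapiro and Tater conjectured that the roots of those $V$ which admit a polynomial solution of degree $n$ accumulate, as $n\to\infty$, along a planar tree determined by $Q$. For $Q$ with distinct roots we prove this in all orders $k\le5$, and in every order when the roots lie on a circle. For arbitrary $k$ we describe the limiting measure by shortest paths in a flat metric and reduce the conjecture to the convexity of an explicit family of polygons.
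\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $k\ge2$. A \emph{higher Heun equation} of order $k$ has the form
\begin{equation}\label{eq:heun}
\{\dd+V(z)\}S(z)=0,\qquad \dd=\sum_{j=1}^kQ_j(z)\frac{d^j}{dz^j},
\end{equation}
where $\deg Q_j\le j+1$, $\deg V\le1$, and $Q=Q_k$ is monic of degree $k+1$. Unless stated otherwise, the roots $a_j$ of $Q$ are distinct. Their convex hull is denoted by $Conv_Q$.

Let $\lambda_n=n^k+O(n^{k-1})$ be the coefficient of $z^{n+1}$ in $\dd z^n$. For large $n$, equation \eqref{eq:heun} has a polynomial solution of degree $n$ exactly when $V=-\lambda_n(z-t)$, where $t$ is an eigenvalue of the operator $z-\lambda_n^{-1}\dd$ on polynomials of degree at most $n$; see \cite{Sh1,Sh2}. The characteristic polynomial of this operator is the \emph{spectral polynomial} $Sp_n(t)$. Its \emph{root-counting measure} $\mu_n$ puts mass $1/(n+1)$ at each root. The following was proposed by Shapiro and Tater in \cite[Conjecture 3]{ST} and restated recently in \cite[Conjecture 1]{Sh2}.

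\begin{conjecture}[Shapiro--Tater]\label{conj}
The measures $\mu_n$ have a limit $\mu$ which depends only on $Q$. The support of $\mu$ is a finite tree in $Conv_Q$ whose leaves are the roots of $Q$.
\end{conjecture}

For the classical Heun equation, $k=2$, the exterior potential of the presumed limit was found in \cite{ST}. The conjecture was then proved for $k=2$ by Shapiro, Takemura and Tater \cite{STT}; see also Mart\'inez-Finkelshtein and Rakhmanov \cite{MR1,MR2}. These papers rely on the theory of quadratic differentials, which does not apply for $k\ge3$.

In higher orders, the roots of $Sp_n$ are known to approach $Conv_Q$ \cite{Sh1}, and the limiting root distributions of the solutions $S$ were studied by Holst and Shapiro \cite{HS}. The closest earlier work is \cite{Sh2}. It proves that the potentials of $\mu_n$ converge outside $Conv_Q$, and that $\mu_n$ converges when the roots of $Q$ are collinear. The numerical examples in \cite{HS,Sh2,ST} that go beyond the classical case have $k=3$ and $k=4$. The main goal of this paper is to prove the conjecture for $k=3,4,5$.

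\subsection{Constructing the measure}
Throughout, $\delta=\pi/k$. For $t\in\bC$ consider the multivalued form
$$\omega=\left(\frac{z-t}{Q(z)}\right)^{1/k}dz .$$
All lengths refer to the flat metric $|\omega|$. If $Q(t)\ne0$, it has cone angle $2\pi+2\delta$ at $t$ and $2\pi-2\delta$ at each $a_j$. Near $\infty$ one branch of $\omega$ equals $dx$, where $x=\log z+O(1/z)$, so a neighborhood of $\infty$ is a half-cylinder. Put
$$b(z)=L-\operatorname{dist}(z,\{\Re x=L\}),$$
which does not depend on $L$ once $L$ is large. A \emph{ray} is a path $\gamma$ from $t$ to $\infty$, parametrized by length, such that $b(\gamma(s))=b(t)+s$. In other words, it is a shortest path from $t$ to $\infty$. Define
$$U(t)=b(t),\qquad \Gamma_Q=\{t:\ Q(t)=0\text{ or there are at least two rays}\}.$$
Here the metric, and hence $b$, varies with $t$. To a ray $\gamma$ we attach the numbers
\begin{equation}\label{eq:F}
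F_\gamma=\lim_{z\to\infty,\ z\in\gamma}\Big(\log z-\int_t^z\omega\Big),\qquad
F'_\gamma=\int_\gamma\eta,\quad\text{where }\ \eta=\frac{\omega}{k(z-t)} .
\end{equation}
The branch of $\omega$ is continued from $dx$ along $\gamma$, and for $F'_\gamma$ we assume $Q(t)\neq0$. Then $\Re F_\gamma=U(t)$, and $F'_\gamma$ is the derivative in $t$ of the analytic continuation of $F_\gamma$.

\begin{theorem}\label{th:limit}
For every $k\ge2$ the measures $\mu_n$ converge weakly to $\mu=\frac1{2\pi}\Delta U$. The support of $\mu$ is $\Gamma_Q$, which is a connected subset of $Conv_Q$. Any neighborhood of $\Gamma_Q$ contains all roots of $Sp_n$ for large $n$. Outside $\Gamma_Q$ the Cauchy transform $\C_\mu(t)=\int(t-z)^{-1}d\mu(z)$ equals $F'_\gamma$, where $\gamma$ is the unique ray.
\end{theorem}

The main difficulty is to exclude cycles in $\Gamma_Q$. A \emph{triple} consists of a pair $(Q,t)$ with $Q(t)\ne0$ and three distinct rays, listed counterclockwise at $t$. We call it \emph{positive} if the three points $F'_\gamma$ form a non-degenerate, clockwise oriented triangle. There are never more than $k+1$ rays, and we call $(Q,t)$ a \emph{star} if there are exactly $k+1$.

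\begin{theorem}\label{th:red}
Let $k\ge2$.
\begin{enumerate}
\item[(a)] If all triples with a given $Q$ are positive, then $\Gamma_Q$ is a finite tree with analytic edges, and each of its leaves is a root of $Q$. The valency of $a_j$ is the number of rays for $t=a_j$.
\item[(b)] If all triples in all stars of order $k$ are positive, then all triples of order $k$ are positive.
\end{enumerate}
\end{theorem}

We can now state the main result.

\begin{theorem}\label{th:main}
Suppose that $k\le5$, or that $k$ is arbitrary and the roots of $Q$ lie on a circle. Then the support of $\mu=\lim\mu_n$ is a finite tree in $Conv_Q$. It contains all roots of $Q$ and has no other leaves. For $k\le5$ and $Q$ in an open dense set, the leaves are exactly the roots of $Q$.
\end{theorem}

\begin{remark}
The genericity assumption in the last sentence cannot be dropped. For $Q=z(z^k-1)$ the root $0$ has valency $k$, by symmetry. Up to this necessary correction, Theorem~\ref{th:main} settles Conjecture~\ref{conj} for $k\le5$. For $k\ge6$ and general $Q$ we do not prove the absence of cycles.
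\end{remark}

Several ideas used below come from elsewhere. Working in the coordinate $\int\omega$ and following lines of steepest ascent goes back to Bergkvist and Rullg\aa rd \cite{BR} and to \cite{HS}. Lemma~\ref{lm:area} is an elementary version of the signature computation for the area form of Deligne--Mostow \cite{DM} and Thurston \cite{Th}. Lemma~\ref{lm:fold} is a classical reflection argument. Theorem~\ref{th:main} comes from comparing the upper bound for an area given by the first of these lemmas with the lower bound given by reflection.

\section{Proof of Theorem~\ref{th:limit}}

\subsection{Rays}
In this subsection and the next, $Q$ may have multiple roots, provided $t$ is not one of them.

\begin{lemma}\label{lm:rays}
\begin{enumerate}
\item[(a)] Rays exist and $U$ is continuous in $(Q,t)$. If the pairs $(Q,t)$ converge, then any corresponding sequence of rays has a subsequence converging to a ray.
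\item[(b)] After leaving $t$, a ray meets no root of $Q$ and no other ray. The continuation of $dx$ is positive along it.
\end{enumerate}
Assume now that $Q(t)\ne0$.
\begin{enumerate}
\item[(c)] A ray is determined by its initial direction $v$, and $v^{k+1}/Q(t)>0$. Two rays cut $\bC$ into two \emph{sectors}. A sector containing $m$ roots has angle $2m\delta$ at $t$ in the metric $|\omega|$. In particular $m\ge1$.
\item[(d)] Let $\gamma_1,\dots,\gamma_q$ be all the rays. The numbers $F_i=F_{\gamma_i}$ extend holomorphically to nearby pairs $(Q,t)$. There $U=\max_i\Re F_i$, and the rays correspond to the indices attaining the maximum.
\end{enumerate}
\end{lemma}

\begin{proof}
Length is lower semicontinuous when the path and the pair $(Q,t)$ vary, and it is continuous on a fixed path avoiding the roots. Such paths suffice to compute $U$, since small discs around $t$ have uniformly small diameter. With the Arzel\`a--Ascoli theorem this gives (a).

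A root other than $t$ of multiplicity $m<k$ is a cone point of angle less than $2\pi$, and no shortest path passes through it. Roots of higher multiplicity are at infinite distance. So a ray is a straight line of the metric, and in the half-cylinder it is a line $\Im x=\mathrm{const}$. Two shortest paths from one point cannot meet again before they end. This gives (b) and the first claim of (c). The sides of a sector are geodesics which are parallel at infinity, so its angle is given by the Gauss--Bonnet formula.

For nearby $(Q,t)$, the trajectory $\omega>0$ leaving $t$ in the perturbed direction stays close to $\gamma_i$ and enters the half-cylinder. It defines $F_i$ by \eqref{eq:F}. We have $\Re F_i\le U$, with equality exactly when the trajectory is a ray. By (a) there are no other rays.
\end{proof}

The \emph{width} of the sector running counterclockwise from $\gamma_i$ to $\gamma_j$ is the fraction of the half-cylinder that it occupies. It lies in $(0,1)$ and equals $\frac1{2\pi}\Im(F_j-F_i)$ modulo $1$.

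For $Q(t)\neq0$ we shall also use the coordinate $w=1/(z-t)$. Put $w_j=1/(a_j-t)$. Up to constant factors,
\begin{equation}\label{eq:w}
\eta=\prod_j(w-w_j)^{-1/k}\,dw,\qquad \omega=\prod_j(w-w_j)^{-1/k}\,\frac{dw}{w}.
\end{equation}
The point $z=t$ becomes $w=\infty$.

\begin{lemma}\label{lm:fold}
Let $H$ be a closed half-plane of the $w$-plane whose interior contains none of the points $0,w_j$.
\begin{enumerate}
\item[(a)] If not all these points lie on $\partial H$, then any shortest path from $w=\infty$ to a point $w_j\in\partial H$ lies in $H$.
\item[(b)] If $t\notin Conv_Q$, there is one ray. If $t\in\partial\, Conv_Q$, there are at most two.
\end{enumerate}
\end{lemma}

\begin{proof}
Fold a path by reflecting its parts outside $H$ in $\partial H$. By \eqref{eq:w} this does not increase length. It strictly shortens the reflected parts unless all the points $0,w_j$ lie on $\partial H$. This proves (a).

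In (b) we can choose $H$ with $0\in\partial H$. Folding then preserves $|w|$, so it takes rays to rays. If some $w_j\notin\partial H$, as can be arranged when $t\notin Conv_Q$, then all rays lie in $H$. Otherwise, fold each ray into a closed half-plane bounded by $\partial H$ that contains its initial direction. By Lemma~\ref{lm:rays}(c) the ray is unchanged. In both cases such a half-plane contains at most one ray, since two would bound a sector without roots.
\end{proof}

\subsection{An area inequality}
Let $Q(t)\ne0$. Join $t$ to the distinct roots by simple arcs which meet only at $t$. On their complement $\Omega$ in the sphere, the function $y(z)=\int_z^\infty\eta$ is holomorphic. Divide the arcs, in counterclockwise order, into $q$ consecutive groups with total multiplicities $m_1,\dots,m_q$. Let $y_i$ be the limit of $y$ at $t$ in the angle preceding the $i$-th group, and put $P_i=y_i-y_{i+1}$ with $y_{q+1}=y_1$. If the arcs avoid a ray $\gamma$, then the limit of $y$ in the angle containing $\gamma$ is $F'_\gamma$.

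\begin{lemma}\label{lm:area}
Let $\A>0$ be the area of the sphere in the metric $|\eta|$. If all $m_i\le k-1$, then
\begin{equation}\label{eq:area}
\A\le\frac12\sum_{i<j}\Im(P_i\overline{P_j})-\frac14\sum_i|P_i|^2\cot m_i\delta .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that each group is a single arc. By Green's formula, $\A$ is the signed area bounded by $y(\partial\Omega)$. The images of the two sides of the $i$-th arc differ by a rotation through $2m_i\delta$ about the image of the root. So we may replace both by straight segments without changing the signed area. These segments are the legs of an isosceles triangle with base $P_i$ and signed area $-\frac14|P_i|^2\cot m_i\delta$. The bases form the polygon $y_q,\dots,y_1$, whose signed area is the first sum. Thus equality holds in this case.

Merging two adjacent groups does not decrease the right-hand side. Indeed, for $\varphi,\psi>0$ with $\varphi+\psi<\pi$,
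\begin{multline*}
|P|^2\cot\varphi+|P'|^2\cot\psi-|P+P'|^2\cot(\varphi+\psi)\\
\ge\frac{2|PP'|-2\cos(\varphi+\psi)\Re(P\overline{P'})}{\sin(\varphi+\psi)}\ge2|\Im(P\overline{P'})|,
\end{multline*}
by the arithmetic--geometric mean and Cauchy--Schwarz inequalities.
\end{proof}

Let $Q$ have distinct roots, and let $\sigma_1,\sigma_2,\dots$ be disjoint arcs from $t$ to some of them, in counterclockwise order. Continue one germ of $\eta$ counterclockwise around $t$ and put
$$B_j=\int_{\sigma_j}\eta,\qquad r_j=|B_j|,\qquad \chi_{ij}=\arg(B_j/B_i).$$
We can complete the system by arcs to the other roots, all leaving $t$ between the last $\sigma_j$ and $\sigma_1$. On crossing an arc counterclockwise, the branch of $\eta$ on $\Omega$ acquires the factor $e^{-2i\delta}$. Hence, up to a common factor of modulus one,
\begin{equation}\label{eq:PB}
P_j=2\sin\delta\; e^{-2ij\delta}B_j .
\end{equation}
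Apply \eqref{eq:area} to the groups $(1,1,k-1)$ and, for $k\ge3$, to $(1,1,1,k-2)$. Using $\sum P_i=0$, we obtain
\begin{gather}
\A\le2r_1r_2\sin\delta\,\cos(\chi_{12}-\delta),\label{eq:two}\\
2\A\cot\delta+r_1^2+r_2^2+r_3^2\le2r_1r_2\cos\chi_{12}+2r_2r_3\cos\chi_{23}+2r_1r_3\cos(2\delta-\chi_{13}).\label{eq:three}
\end{gather}
In particular $B_j\ne0$.

It follows that \emph{distinct rays have distinct values of $F'_\gamma$}. If one of their two sectors contains a single root, this is the statement $B_j\neq0$. Otherwise it follows from \eqref{eq:area} with $q=2$. By Lemma~\ref{lm:rays}(d), away from the roots of $Q$ the set $\Gamma_Q$ is therefore locally a finite union of analytic arcs, with no isolated points and no free ends. The function $U$ is subharmonic. It is harmonic off $\Gamma_Q$ and is not differentiable on these arcs.

\subsection{The set $\Gamma_Q$ near a root}

\begin{lemma}\label{lm:root}
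Let $a$ be a root of $Q$, and let $\gamma_1,\dots,\gamma_q$ be the rays for $t=a$ in counterclockwise order. Near $a$, the set $\Gamma_Q$ consists of $q$ arcs issuing from $a$. If $q\ge2$, then along the $i$-th arc there are two rays, tending to $\gamma_i$ and $\gamma_{i+1}$. The width of the sector from the first to the second decreases as $t$ moves away from $a$.
\end{lemma}

\begin{proof}
Let $a=0$. For small $t$ each ray is close to some $\gamma_i$, and we say it has type $i$. Let $p_i$ be the branch of $(z/Q)^{1/k}$ near $0$ with $p_i\,dz>0$ on $\gamma_i$. The numbers $c_i=p_i(0)/k$ are distinct, have equal moduli, and are in clockwise order.

Consider a ray of type $i$. Being shortest, it has length $O(|t|)$ up to its last exit from the disc $|z|\le2|t|$. This part contributes $O(1)$ to $\int\eta$, because $|z-t|\ge c\,(s^k|t|)^{1/(k+1)}$ at distance $s=O(|t|)$ from $t$. Afterwards $\omega=(1-t/z)^{1/k}p_i\,dz$ with the principal root. So in a small fixed disc the direction of the ray varies by less than $\pi/2$, and $\arg z$ changes by $O(1)$. Expanding in $t/z$ gives
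\begin{equation}\label{eq:log}
F=F_{\gamma_i}+c_it\log\frac1{|t|}+O(|t|),\qquad F'=c_i\log\frac1{|t|}+O(1).
\end{equation}
Now go from $t$ to the point of $\gamma_j$ with $|z|=2|t|$, and then along $\gamma_j$. The length of this path shows that $U(t)\ge U(0)+\Re(c_jt)\log\frac1{|t|}-O(|t|)$. Hence type $i$ occurs only where
\begin{equation}\label{eq:dom}
\Re(c_it)\ge\max_j\Re(c_jt)-o(|t|).
\end{equation}

Two rays of the same type $i$ bound a thin sector whose only root is $0$. Its width is the holomorphic function $\theta_i(t)=\frac1{2\pi i}\oint\omega=-c_it+O(t^2)$, where the contour surrounds $0$ and $t$. So this can happen only on the arc $\theta_i(t)>0$.

If $q=1$, then near $0$ the set $\Gamma_Q\setminus\{0\}$ lies in this arc. It accumulates at $0$, since by \eqref{eq:log} the function $U$ is not harmonic there. Having no free ends, it is the whole arc.

If $q\ge2$, then $\theta_i(t)>0$ contradicts \eqref{eq:dom}. So the points of $\Gamma_Q$ on a small circle $|t|=r$ lie near the $q$ directions in which the maximum in \eqref{eq:dom} passes from $i$ to $i+1$. At such a point there is one ray of each of these two types. Here $t(c_{i+1}-c_i)$ is nearly negative imaginary. By \eqref{eq:log}, $\Re(F_{i+1}-F_i)$ has positive derivative in $\arg t$. Thus every switch goes from type $i$ to type $i+1$, and there is exactly one near each direction. These points form an arc, along which $\Im(F_{i+1}-F_i)$ decreases with $r$.
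\end{proof}

Consequently the support of $\Delta U$ is exactly $\Gamma_Q$. It has zero area, and it lies in $Conv_Q$ by Lemma~\ref{lm:fold}(b).

\subsection{Convergence}
For large $n$ we have $|\lambda_n-\lambda_{n-j}|\ge jn^{k-1}/2$ for $1\le j\le n$. So there is a unique polynomial $S_n=\sum s_jz^{n-j}$ with $s_0=1$ such that
\begin{equation}\label{eq:inh}
\dd S_n=\lambda_n\big((z-t)S_n+R_n\big)
\end{equation}
with $R_n=R_n(t)$ independent of $z$. By Cramer's rule, $R_n(t)$ is a nonzero constant multiple of $Sp_n(t)$. For bounded $t$ the recursion gives $|s_j|\le(Cn/j)\max_{i<j}|s_i|$, whence
\begin{equation}\label{eq:coef}
|s_j|\le\frac{(Cn)^j}{j!},\qquad |z^{-n}S_n-1|\le e^{Cn/|z|}-1,\qquad|R_n|\le e^{C'n}.
\end{equation}

\begin{proposition}\label{pr:conv}
$\frac1n\log|R_n|\to U$ locally uniformly in $\bC\setminus\Gamma_Q$.
\end{proposition}

\begin{proof}
Let $t=t_n\to t_0\notin\Gamma_Q$, and let $b$ refer to $t_0$. We may pass to subsequences, so assume $\frac1n\log|R_n|\to c\in[-\infty,\infty)$. We must show that $c=U(t_0)$.

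\emph{Step 1: growth along trajectories.} Let $s$ be the length along a curve on which a branch of $\omega$ is positive, and put $\xi=\min(1,|z-t|^{1+1/k})$. Dividing \eqref{eq:inh} by $z-t$ gives
$$\partial_s^kS_n+\sum_{i=1}^{k-1}O(\xi^{-i})\,\partial_s^{k-i}S_n=\lambda_n\Big(S_n+\frac{R_n}{z-t}\Big),$$
uniformly away from the roots of $Q$, including near $\infty$. Put $Y_j=\sum_{l<k}e^{-2ijl\delta}n^{-l}\partial_s^lS_n$ for $0\le j<k$. Where $n\xi\ge1$,
\begin{equation}\label{eq:sys}
\partial_sY_j=ne^{2ij\delta}Y_j+O\Big(\frac{|Y|}{\xi}+\frac{n|R_n|}{|z-t|}\Big).
\end{equation}
Let $\eps$ be small and suppose $n\xi\ge1/\eps$. As long as
\begin{equation}\label{eq:cone}
\max_j|Y_j|\le2|Y_0|,\qquad |R_n|\le\eps|z-t||Y_0|,
\end{equation}
we have $\partial_s\log|Y_0|\ge n(1-C\eps)$. If $|Y_j|=2|Y_0|$, then $\partial_s\log|Y_j|\le n(\cos2\delta+C\eps)$. Also $|\partial_s\log|z-t||\le Cn\eps$. So \eqref{eq:cone} persists once it holds, and $|Y_0|$ then grows at least like $e^{n(1-C\eps)s}$.

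\emph{Step 2: an upper bound.} Let $u(z)$ be the supremum of $\limsup\frac1n\log|S_n(z_n)|$ over all sequences $z_n\to z$. The function $u$ is upper semicontinuous and satisfies the maximum principle. By \eqref{eq:coef}, $\limsup_{z\to\infty}(u-b)\le0$. Call $t_0$ and the $a_j$ singular points. We claim that at nonsingular points
\begin{equation}\label{eq:upper}
u\le\max(b,c).
\end{equation}

Let $u(z)>c$. Changing the branch of $\omega$ permutes the $Y_j$. So for a suitable branch and subsequence, \eqref{eq:cone} holds at points $z_n\to z$ realizing $u(z)$, for any $\eps>0$ and large $n$. By Step 1 and Cauchy's estimates, $u\ge u(z)+s$ along the corresponding trajectory from $z$. Since $b$ is $1$-Lipschitz, $u-b\ge u(z)-b(z)$ along it.

If the trajectory reaches a singular point $a$, restart from an arbitrarily close point where $u\ge u(a)$. No singular point is reached twice, since that would give $u(a)>u(a)$. The last trajectory is therefore infinite. It tends to $\infty$ because $u\to\infty$ along it. Hence $u(z)\le b(z)$.

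\emph{Step 3: rescaling at $t$.} Let $\Lambda^{k+1}=\lambda_n/Q(t)$ and $\zeta=\Lambda(z-t)$. Let $M_n>0$ be the largest of $|\Lambda R_n|$ and $|\partial_\zeta^lS_n(t)|$ for $l<k$. Along a subsequence, $\frac1n\log M_n\to M\ge c$ and $\Lambda R_n/M_n\to\rho$, while $S_n/M_n$ converges locally uniformly in $\zeta$ to a nonzero solution of $f^{(k)}=\zeta f+\rho$.

Apply Gronwall's inequality to \eqref{eq:sys} along the ray, from $\xi=1/n$ to $|z|=n^2$. At the end $|S_n|\ge|z|^n/2$ by \eqref{eq:coef}, and the length travelled is $\log|z|-U(t)+o(1)$. This gives $M\ge U(t_0)$.

Put $\varpi=e^{2\pi i/(k+1)}$ and
$$f_j(\zeta)=\int_0^{\infty\varpi^{-j}}\exp\Big(\zeta v-\frac{v^{k+1}}{k+1}\Big)dv,\qquad 0\le j\le k .$$
Then $f_j^{(k)}=\zeta f_j+1$. By Laplace's method, on the half-line $\zeta\varpi^{-j}>0$ the function $f_j$ is asymptotic to a nonzero multiple of $|\zeta|^{(1-k)/2k}\exp(\frac k{k+1}|\zeta|^{1+1/k})$, and this relation may be differentiated. The other $f_l$ and their derivatives are exponentially smaller there. So the $f_j$ are linearly independent, and
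$$f=\sum_j\kappa_jf_j,\qquad\rho=\sum_j\kappa_j .$$

These $k+1$ half-lines correspond to the $k+1$ trajectories $z_j(s)$ leaving $t_0$. Suppose $\kappa_j\ne0$, and fix $\eps$. For large $K$ and then large $n$, condition \eqref{eq:cone} holds at distance $K/n$ from $t$ on the $j$-th trajectory, with $|Y_0|\ge M_n$. By Step 1, $u(z_j(s))\ge M+s>c$ for small $s>0$. By \eqref{eq:upper},
$$U(t_0)+s\ge b(z_j(s))\ge M+s\ge U(t_0)+s .$$
So $M=U(t_0)$, and $z_j$ is the beginning of a ray. Since there is only one ray, exactly one $\kappa_j$ is nonzero. Hence $\rho\neq0$ and $c=M=U(t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
In the monomial basis, $z-\lambda_n^{-1}\dd$ is a band matrix with bounded entries, so the roots of $Sp_n$ are bounded. By Proposition~\ref{pr:conv} they accumulate only on $\Gamma_Q$, and the potential of any weak limit of $\mu_n$ equals $U+\mathrm{const}$ almost everywhere. So $\mu_n\to\frac1{2\pi}\Delta U$, and $\C_\mu=F'_\gamma$ off $\Gamma_Q$.

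Off $\Gamma_Q$ the ray is unique, so $e^{F_\gamma}$ is single-valued. Hence the mass $\frac1{2\pi i}\oint dF_\gamma$ of any nonempty open and closed part of $\Gamma_Q$ is a positive integer. The total mass is $1$, so $\Gamma_Q$ is connected.
\end{proof}

\section{Proof of Theorem~\ref{th:red}}

For rays $\gamma_1,\dots,\gamma_q$ in counterclockwise order we write $P_i=F_i'-F'_{i+1}$, in agreement with Lemma~\ref{lm:area}. A triple is positive exactly when $\Im(P_1\overline{P_2})>0$.

\begin{proof}[Proof of part (a)]
Near a point with $Q(t)\ne0$ and exactly two rays, $\Gamma_Q$ is a smooth arc. Along it the widths of the two sectors add up to $1$, and they are strictly monotone because $F_1'\ne F_2'$.

At a point with $Q(t)\ne0$ and $q\ge3$ rays, the $F'_i$ are the vertices of a strictly convex polygon in clockwise order. By Lemma~\ref{lm:rays}(d), exactly $q$ arcs of $\Gamma_Q$ leave this point, and along the $i$-th one the rays are the continuations of $\gamma_i$ and $\gamma_{i+1}$. Its direction $\tau$ satisfies $\Re(\tau P_i)=0$ and $\Re(\tau P_{i+1})>0$. Since $\Im(P_{i+1}/P_i)<0$, we get $\Im(\tau P_i)>0$. So the width $\theta_i$ of the sector from $\gamma_i$ to $\gamma_{i+1}$ decreases along the $i$-th arc. By Lemma~\ref{lm:root} the same holds at a root of valency at least $2$. By compactness, $\Gamma_Q$ is a finite graph, with the stated valencies.

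Now walk along $\Gamma_Q$ without turning back, and on each edge let $\theta$ be the width that decreases. If we arrive at a vertex along its $i$-th arc, then $\theta$ tends to $1-\theta_i$. If we leave along the $j$-th arc, $j\neq i$, then $\theta$ restarts from $\theta_j\le1-\theta_i$. So $\theta$ strictly decreases throughout, and the walk cannot close up. Being connected, $\Gamma_Q$ is a tree.
\end{proof}

\begin{proof}[Proof of part (b)]
We apply the maximum principle in the space of polynomials $Q$, allowing multiple roots. Label a triple so that the numbers of roots in its sectors satisfy $m_1,m_2\le m_3$. For $i=1,2$ we have $m_i+m_3\le k$, so $\cot m_i\delta\ge0$ and $\cot m_i\delta+\cot m_3\delta\ge0$. If $P_1\overline{P_2}$ were real and nonpositive, then $|P_3|\le\max(|P_1|,|P_2|)$, and \eqref{eq:area} would give $\A\le0$. Hence
$$\beta=\arg(P_1/P_2)\in(-\pi,\pi)$$
is well defined. We must show that $\beta>0$.

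Fix a triple with $t=0$. Let $\mathcal K$ be the set of all triples with $t=0$ having the same numbers $m_i$ and the same $e^{F_1},e^{F_2},e^{F_3}$. We need two facts.

\emph{The polynomials $Q$ occurring in $\mathcal K$ are bounded.} Since $U(0)$ is constant on $\mathcal K$, it suffices to show that $U(0)\ge\log\max|a_j|-C$. By scaling, assume $\max|a_j|=|a_0|=1$. On the half-disc $|z|\le2$, $\Re(z\overline{a_0})\le0$ we have $|z-a_0|\ge1$, and so
$$|\omega|\le\frac1k\sum_{j\ne0}\frac{|z|^{1/k}}{|z-a_j|}\,|dz| .$$
The area integral of $|z|^{1/k-1}|z-a|^{-1}$ over $|z|\le2$ is bounded uniformly in $a$. Therefore some radius of the half-disc has bounded length, which gives the estimate. By Lemma~\ref{lm:rays}, the sets $\mathcal K\cap\{|Q(0)|\ge r\}$ are compact for $r>0$.

\emph{Through every element of $\mathcal K$ which does not belong to a star there passes a nonconstant holomorphic disc contained in $\mathcal K$.} Indeed, let $\gamma_1,\dots,\gamma_q$ be all its rays, so that $q\le k$. The $q$ equations $F_i(Q)=\mathrm{const}$ define an analytic germ of positive dimension in the $(k+1)$-dimensional space of polynomials $Q$. By Lemma~\ref{lm:rays}(d), all $q$ rays persist on it.

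On such a disc, $\beta$ and $\log|Q(0)|$ are harmonic, while the Euclidean norm $\|Q\|$ of the coefficient vector has no local maximum.

Let $\eps>0$. The function $\eps\log|Q(0)|-\beta$ attains its maximum on $\mathcal K$, and the maximizers form a compact set. Choose one with the largest $\|Q\|$. On a disc through it, the harmonic function would be constant and $\|Q\|$ would have a local maximum. So this triple belongs to a star, and its $\beta$ is positive. It follows that the original triple has $\beta\ge-C\eps$, with $C$ independent of $\eps$. Thus $\beta\ge0$ for all triples.

Suppose that $\beta=0$ somewhere on $\mathcal K$. On the set $\mathcal K\cap\{\beta=0\}$, maximize first $|Q(0)|$ and then $\|Q\|$. On any disc through the resulting triple, $\beta$ vanishes identically by the minimum principle. As before, the triple must belong to a star, which contradicts $\beta=0$.
\end{proof}

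\section{Proof of Theorem~\ref{th:main}}

Let $Q$ have distinct roots, let $Q(t)\ne0$, and suppose there are at least three rays. By Lemma~\ref{lm:fold}(b), $t$ is interior to $Conv_Q$. So $0$ is interior to the convex polygon
$$\Pi=\operatorname{conv}\{w_j\},\qquad w_j=1/(a_j-t).$$

Choose a shortest path $\sigma_j$ from $t$ to each root $a_j$. These paths meet neither each other nor the rays, except at $t$. Number them counterclockwise, and let $B_j$ and $P_j$ be as in \eqref{eq:PB}, with $B_{j+k+1}=e^{2i\delta}B_j$. By \eqref{eq:two} we can take
$$\chi_j=\arg(B_{j+1}/B_j)\in(\delta-\pi/2,\ \delta+\pi/2).$$
By \eqref{eq:PB}, $\arg(P_j/P_{j+1})=2\delta-\chi_j<\pi$. Suppose we know that
\begin{equation}\label{eq:goal}
\chi_j<2\delta\ \text{ for all } j,\qquad\sum_{j=1}^{k+1}\chi_j=2\delta .
\end{equation}
Then the polygon with vertices $y_j$ turns clockwise at each vertex by an angle in $(0,\pi)$, and the total turning is $2\pi$. So it is strictly convex. The points $F'_\gamma$ are among its vertices, and therefore all triples at $(Q,t)$ are positive.

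\begin{lemma}\label{lm:edge}
Let $w_h,w_{h'}\in\partial\Pi$ be consecutive among the points $w_j$ lying on $\partial\Pi$. Let $H$ be the closed half-plane bounded by the line through them which does not contain $\Pi$. Then $\sigma_h$ and $\sigma_{h'}$ lie in $H$. Label them so that the angle between them at $t$ inside $H$ runs counterclockwise from $\sigma_h$ to $\sigma_{h'}$. This angle contains only paths to interior points of $\Pi$, and
\begin{equation}\label{eq:edge}
\psi=\arg(B_{h'}/B_h)\in[0,\delta],\qquad \A>|B_h||B_{h'}|\sin\psi .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:fold}(a), $\sigma_h$ and $\sigma_{h'}$ lie in $H$, and no path to a point of $\partial\Pi$ enters the interior of $\Pi$. A path which starts in the angle between $\sigma_h$ and $\sigma_{h'}$ must cross the segment $[w_h,w_{h'}]$ into the interior of $\Pi$. So it ends at an interior point.

By \eqref{eq:w}, the argument of $\eta$ is monotone along $\partial H$, with total variation $\pi+\delta$. As for a Schwarz--Christoffel integral, the primitive of $\eta$ vanishing at $w=\infty$ therefore maps $H$ conformally onto a convex region with a corner of angle $\delta$ at $0$. This region contains the triangle with vertices $0,B_h,B_{h'}$. So $0\le\psi\le\delta$, and the $|\eta|$-area of $H$ is at least $\frac12|B_h||B_{h'}|\sin\psi$. By \eqref{eq:w} again, the density of $|\eta|$ is strictly larger at the mirror image of an interior point of $H$ than at the point itself. Hence $\A$ exceeds twice the area of $H$.
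\end{proof}

The angles described in Lemma~\ref{lm:edge} fill the full angle at $t$. So the sum of the corresponding numbers $\psi$ is congruent to $2\delta$ modulo $2\pi$. It lies in $[0,(k+1)\delta]$, and hence
\begin{equation}\label{eq:sum}
\sum\psi=2\delta .
\end{equation}

\subsection{Roots on a circle}
Here $t$ lies inside the circle, so the points $w_j$ also lie on a circle, and all of them are vertices of $\Pi$. Then \eqref{eq:goal} follows from \eqref{eq:edge} and \eqref{eq:sum}. By Theorem~\ref{th:red}(a), $\Gamma_Q$ is a tree.

\subsection{Arbitrary roots}
Let $k\le5$. By Theorem~\ref{th:red} it suffices to prove \eqref{eq:goal} for stars.

\begin{lemma}\label{lm:count}
In a star, the angle described in Lemma~\ref{lm:edge} contains fewer than $(k-1)/2$ other paths $\sigma_j$.
\end{lemma}

\begin{proof}
Each $\sigma_j$ lies in a sector of angle $2\delta$ between two rays $\gamma_j$ and $\gamma_{j+1}$. Using the branch of $\omega$ which is positive on $\gamma_{j+1}$, we have
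$$F_{j+1}-F_j=(e^{2i\delta}-1)\int_{\sigma_j}\omega .$$
The left side is purely imaginary, so $\arg\int_{\sigma_j}\omega=-\delta$. Thus $\sigma_j$ bisects its sector, and consecutive paths $\sigma_j$ leave $t$ at Euclidean angle $2\pi/(k+1)$ from each other.

By \eqref{eq:w}, near $w=\infty$,
$$\omega=\mathrm{const}\cdot(w-w_*)^{-2-1/k}\big(1+O(w^{-2})\big)dw,\qquad w_*=\frac1{2k+1}\sum_jw_j .$$
So every geodesic from $t$ has an asymptote passing through $w_*$. This point is interior to $\Pi$ and hence lies outside $H$. Since $\sigma_h$ and $\sigma_{h'}$ lie in $H$, their asymptotes are not parallel to $\partial H$. The angle between them is therefore strictly less than $\pi$. If it contains $N$ other paths, then $2\pi(N+1)/(k+1)<\pi$.
\end{proof}

For $k\le5$ each such angle thus contains at most one other path. If it contains none, the corresponding $\chi_j$ equals $\psi\le\delta$.

Suppose it contains one, so that $k\ge4$. Number the three paths $1,2,3$. Then $\chi_{13}=\psi\in[0,\delta]$ and $\chi_1+\chi_2\equiv\psi\pmod{2\pi}$. Combine the lower bound \eqref{eq:edge} for $\A$ with the upper bound \eqref{eq:three}, and use the identity
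$$\cos(2\delta-\psi)-\cot\delta\,\sin\psi=\cos2\delta\,\frac{\sin(\delta-\psi)}{\sin\delta}.$$
The result is
\begin{equation}\label{eq:key}
r_1^2+r_2^2+r_3^2<2r_1r_2\cos\chi_1+2r_2r_3\cos\chi_2+2r_1r_3\cos2\delta\,\frac{\sin(\delta-\psi)}{\sin\delta}.
\end{equation}

Assume that $\chi_1\ge2\delta$. Since $\delta\ge\pi/5$ and $\chi_1<\pi$, we have
$$\cos\chi_1\le\cos\frac{2\pi}5,\qquad\cos\chi_2=\cos(\chi_1-\psi)\le\cos\frac\pi5,\qquad\cos2\delta\,\frac{\sin(\delta-\psi)}{\sin\delta}\le\cos\frac{2\pi}5 .$$
On the other hand,
\begin{multline*}
r_1^2+r_2^2+r_3^2-2r_1r_2\cos\frac{2\pi}5-2r_2r_3\cos\frac\pi5-2r_1r_3\cos\frac{2\pi}5\\
=\big|r_1-r_2e^{2\pi i/5}-r_3e^{-2\pi i/5}\big|^2\ge0,
\end{multline*}
which contradicts \eqref{eq:key}. Hence $\chi_1<2\delta$. Since \eqref{eq:key} is symmetric under reversing the order of the three paths, also $\chi_2<2\delta$.

Now $\chi_1+\chi_2$ lies in $(2\delta-\pi,4\delta)$, so it equals $\psi$. With \eqref{eq:sum} this proves \eqref{eq:goal}. Therefore $\Gamma_Q$ is a tree for every $Q$ of order $k\le5$.

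It remains to show that generically every root is a leaf, that is, there is a single ray for $t=a_j$. For this $t$ the metric is $|Q/(z-a_j)|^{-1/k}|dz|$, which does not depend on $a_j$. Its function $b$ is locally Lipschitz away from the other roots, and hence differentiable almost everywhere. At a point of differentiability, a shortest path to $\infty$ must start along the gradient, so it is unique. Thus $a_j$ is a leaf for almost every position of $a_j$. The condition is also open, by Lemma~\ref{lm:rays}(a) and because distinct rays from $a_j$ make an angle of at least $2\delta$. \qed

\section{Final remarks}

Theorem~\ref{th:limit} also answers the question at the end of \cite{ST}, which asks for a differential equation with universal coefficients for $\C_\mu$. Put $\alpha=1/k$ and integrate $d\big[(z-t)^{\alpha-k}Q(z)^{1-\alpha}\big]$ along the ray, taking the finite part at $t$. The result is $1$. Expanding $Q$ in powers of $z-t$, we find that outside $\Gamma_Q$
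$$\sum_{j=0}^k\frac{(k-1)(k+1-j)}{j!\,(1-\alpha)_{k-j}}\,Q^{(j)}(t)\,\C_\mu^{(k-j)}(t)+1=0,$$
where $(x)_m=x(x+1)\cdots(x+m-1)$. For $k=2$ this is the equation of \cite{ST}. For $k=3$ its homogeneous part is the Picard--Fuchs equation found in \cite{Sh2}.

The restriction $k\le5$ was used only in the last subsection. For $k\ge6$, Lemma~\ref{lm:count} no longer prevents two consecutive paths from ending inside $\Pi$, and our argument does not bound the angle $\chi_j$ between them. By Theorems~\ref{th:limit} and~\ref{th:red}, a positive answer to the following question would give the spectral tree in every order.

\begin{problem}
Let $k\ge6$. Is it true that, for every star of order $k$, the $k+1$ points $F'_\gamma$ are the vertices of a strictly convex polygon in clockwise order?
\end{problem}

\end{document}
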